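\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\cob}{cob}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title[Speedups by small conjugations]{Topological Speedups by Small Conjugations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Topological speedups, minimal Cantor systems, dimension groups, invariant measures}
\subjclass[2020]{Primary 37B05; Secondary 37A20}

\begin{document}

\begin{abstract}
Ash and Ormes characterized the speedups and the strong speedups of a minimal Cantor system in terms of dimension groups, invariant measures and coboundaries. We give one short, self-contained proof of both characterizations. In place of a recursive construction of matching towers on two spaces, we conjugate a single homeomorphism so that it is a speedup outside a clopen set, and then move that set off to a point by further small conjugations.
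\end{abstract}

\maketitle

\section{Introduction}

Let $(X,T)$ and $(Y,S)$ be minimal Cantor systems. One calls $(Y,S)$ a \emph{speedup} of $(X,T)$ if it is topologically conjugate to a system $(X,T')$ with $T'(x)=T^{p(x)}(x)$, where the \emph{jump function} $p$ takes values in $\Z^+=\{1,2,\dots\}$. The speedup is \emph{strong} if $p$ can be taken to have at most one point of discontinuity. In ergodic theory the corresponding relation carries no information: by a theorem of Arnoux, Ornstein and Weiss \cite{AOW}, every aperiodic measure preserving system is isomorphic to a speedup of any given aperiodic ergodic one.

In the topological category there are obstructions, and they come from the objects that Giordano, Putnam and Skau \cite{GPS} used to classify minimal Cantor systems. The unital dimension group $\G(X,T)$ is a complete invariant of strong orbit equivalence. Its quotient $\G(X,T)/\Inf$ by the infinitesimals is a complete invariant of orbit equivalence, as is the set $M(X,T)$ of invariant probability measures, taken up to homeomorphisms of the space. Ash and Ormes \cite{AO}, building on \cite{Ash}, proved the following one-sided versions of these results. The terms are defined in Section~\ref{sec:prelim}.

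\begin{main}\label{main1}
For minimal Cantor systems $(X,T)$ and $(Y,S)$, these conditions are equivalent:
\begin{enumerate}
\item $(Y,S)$ is a speedup of $(X,T)$.
\item There is a unital exhaustive epimorphism from $\G(Y,S)/\Inf$ onto $\G(X,T)/\Inf$.
\item For some homeomorphism $h:X\to Y$, the map $h_*$ injects $M(X,T)$ into $M(Y,S)$.
\end{enumerate}
\end{main}

\begin{main}\label{main2}
For minimal Cantor systems $(X,T)$ and $(Y,S)$, these conditions are equivalent:
\begin{enumerate}
\item $(Y,S)$ is a strong speedup of $(X,T)$.
\item There is a unital exhaustive epimorphism from $\G(Y,S)$ onto $\G(X,T)$.
\item For some homeomorphism $h:X\to Y$, we have $f\circ h\in\cob(X,T)$ for all $f\in\cob(Y,S)$.
\end{enumerate}
\end{main}

The purpose of this paper is to give a simpler proof of both theorems. The difficulty lies in producing the speedup. In \cite{AO} this is done by constructing together a refining sequence of Kakutani--Rokhlin partitions of $Y$, a sequence of partitions of $X$ that imitates it, and the jump function. Refinements are passed back and forth between the two spaces, while the tops and bases are made to shrink to marked points. Melleray \cite[Section 5]{Melleray} remarks that a shorter proof is available if one asks only for containment of orbits, which drops the positivity of the jumps. The only proof of the full statements that we know of is that of \cite{Ash,AO}.

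Our proof starts from condition (3), so that $S$ and $T$ act on the same space. It rests on one observation: if $R$ is close to $S$ and $C$ is any nonempty clopen set, then a small conjugation makes $S$ equal to $R$ outside $C$. Suppose $S$ already jumps forward along $T$-orbits outside a clopen set $C_n$. We correct it on $C_n$ to get a nearby map $R$, and conjugate $S$ to agree with $R$ outside a new set $C_{n+1}$. If the sets $C_n$ are disjoint, each point is disturbed only finitely often, so the limit is a speedup. No sequence of towers has to be maintained, and the point of discontinuity needs no special care because it lies in none of the sets $C_n$. The two facts about comparison of clopen sets that we need are also proved without towers, each by an explicit formula.

Several ingredients are adapted from earlier work. Lemma~\ref{lem:queue} is a form of the comparison lemma of Glasner and Weiss \cite[Lemma 2.5]{GW}, and our proof of it uses the queueing recursion of Lindley and Loynes \cite{Lindley,Loynes}. The statements of Lemmas~\ref{lem:strong} and~\ref{lem:speedup} are essentially in \cite{AO}. We prove the first by a version of Meshalkin's matching of parentheses \cite{Meshalkin}, and the second by the exhaustion argument of \cite[Proposition 2.6]{GW}, as in \cite{AO}. Theorem~\ref{thm:23} is the usual back-and-forth argument for countable Boolean algebras; compare Krieger \cite{Krieger}, whose theorem underlies Robert's elementary treatment of strong orbit equivalence \cite{Robert}. Conjugating along orbit segments goes back to the conjugacy lemma of Halmos \cite{Halmos} (see \cite{BDM} for Cantor systems), and convergent products of small conjugations are a standard device. Our contribution is the argument with a moving exceptional set in Theorem~\ref{thm:31}, together with the resulting organization of the proof. None of the results just cited is assumed.

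Section~\ref{sec:prelim} fixes notation that lets us treat the two theorems at once. Section~\ref{sec:basics} introduces the partial maps from which speedups are assembled and restates condition (3). Section~\ref{sec:proof} proves the implications $(1)\Rightarrow(3)$, $(3)\Rightarrow(2)$, $(2)\Rightarrow(3)$ and $(3)\Rightarrow(1)$, in that order.

\section{Preliminaries}\label{sec:prelim}

\subsection{Minimal Cantor systems}
A \emph{minimal Cantor system} $(X,T)$ consists of a Cantor space $X$ and a homeomorphism $T$ of $X$ all of whose orbits are dense. We use the following standard facts. There are no periodic points, and all forward and backward orbits are dense. Hence the time of first entry to a nonempty clopen set is finite and continuous, in either direction, and the first return map to such a set is a homeomorphism of it. The set $M(X,T)$ of $T$-invariant Borel probability measures is nonempty, and its members have full support.

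Fix a compatible metric $d$ on $X$. With the topology of uniform convergence, $\Homeo(X)$ is a topological group, and
\[
D(g,g')=\max_x d(gx,g'x)+\max_x d(g^{-1}x,g'^{-1}x)
\]
is a complete compatible metric on it. A clopen set lies at positive distance from its complement, so it is preserved by all homeomorphisms close enough to the identity.

\subsection{Dynamical dimension groups}
The group $C(X,\Z)$ of continuous functions from $X$ to $\Z$ has the subgroups
\begin{align*}
\cob(X,T)&=\{w\circ T-w: w\in C(X,\Z)\},\\
\Inf(X,T)&=\Big\{f\in C(X,\Z):\int f\,d\mu=0\text{ for all }\mu\in M(X,T)\Big\},
\end{align*}
and the first is contained in the second. The respective quotients are $\G(X,T)$ and $\G(X,T)/\Inf$. In each, the positive cone consists of the classes of nonnegative functions, and the order unit is the class of $\one_X$.

We refer to the setting of Main Theorem~\ref{main1} as the \emph{general case} and to that of Main Theorem~\ref{main2} as the \emph{strong case}. Put
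\[
K(X,T)=\begin{cases}\Inf(X,T)&\text{in the general case,}\\ \cob(X,T)&\text{in the strong case,}\end{cases}
\]
and let $H(X,T)=C(X,\Z)/K(X,T)$. We write $[f]$ for the class of $f$ in $H(X,T)$, and $[A]$ for $[\one_A]$. Integration against $\mu\in M(X,T)$ is well defined on $H(X,T)$. Since $\mu$ has full support, nonempty clopen sets have nonzero classes, and $[f]>0$ implies $\int f\,d\mu>0$.

\begin{defn}
A \emph{unital exhaustive epimorphism} is a surjective homomorphism $\varphi:H(Y,S)\to H(X,T)$ which sends positive elements to positive elements and $[Y]$ to $[X]$, and which has the following property. Whenever $\beta\ge0$ and $0<\alpha<\varphi(\beta)$, there is a $\beta'$ with $0<\beta'<\beta$ and $\varphi(\beta')=\alpha$.
\end{defn}

\section{Speedup Basics}\label{sec:basics}

From now on $(X,T)$ and $(Y,S)$ are minimal Cantor systems, and one of the two cases is fixed.

\begin{defn}
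A homeomorphism $\sigma:A\to B$ between clopen subsets of $X$ is \emph{admissible} if $\sigma(x)=T^{p(x)}(x)$ for some $p:A\to\Z^+$, which in the strong case is required to be continuous.
\end{defn}

The function $p$ is determined by $\sigma$, since $T$ has no periodic points. The restriction of an admissible map to a clopen set is admissible, and so is a homeomorphism glued from finitely many admissible maps.

\begin{lemma}\label{lem:class}
If $\sigma:A\to B$ is admissible, then $[A]=[B]$.
\end{lemma}

\begin{proof}
The closed sets $A_j=\{x\in A:\sigma x=T^jx\}$, $j\ge1$, partition $A$, and the sets $T^jA_j$ partition $B$. Hence $\mu(A)=\mu(B)$ for all $\mu\in M(X,T)$, which settles the general case. In the strong case the $A_j$ are clopen and only finitely many are nonempty, so $\one_B-\one_A=\sum_j(\one_{T^jA_j}-\one_{A_j})\in\cob(X,T)$.
\end{proof}

Consider the group
\[
\Gamma=\{g\in\Homeo(X):[gA]=[A]\text{ for every clopen }A\subset X\}.
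\]
By Lemma~\ref{lem:class} it contains every admissible homeomorphism of $X$. By additivity of classes, it contains every homeomorphism that agrees with some element of $\Gamma$ on each piece of a finite clopen partition.

\begin{lemma}\label{lem:three}
For a homeomorphism $h:X\to Y$, the following are equivalent:
\begin{enumerate}
\item[(a)] $h$ satisfies condition $(3)$ of the relevant Main Theorem;
\item[(b)] $f\circ h\in K(X,T)$ for all $f\in K(Y,S)$;
\item[(c)] $h^{-1}Sh\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $Y=X$ and $h=\id$. The functions $\one_{SA}-\one_A$, with $A$ clopen, generate $\cob(X,S)$. Thus (c) says exactly that $\cob(X,S)\subset K(X,T)$. In the strong case this is both (a) and (b). In the general case, (a) says that $M(X,T)\subset M(X,S)$, since $h_*$ is always injective. This implies (b), and (b) implies (c). Finally, (c) gives $\mu(SA)=\mu(A)$ for all clopen $A$ and all $\mu\in M(X,T)$, which is (a).
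\end{proof}

\section{Proof of the Main Theorems}\label{sec:proof}

\subsection{Proof of $(1)\Rightarrow(3)$}

\begin{theorem}
If $(Y,S)$ is a speedup of $(X,T)$, assumed strong in the strong case, then condition $(3)$ holds.
\end{theorem}

\begin{proof}
Let $T'=h^{-1}Sh$ be as in the definition of a speedup. By Lemma~\ref{lem:three} it suffices to show that $T'\in\Gamma$. In the general case this holds because $T'$ is admissible. In the strong case there is a point $x_0$ such that $T'$ is admissible on each clopen set $A$ not containing $x_0$. Lemma~\ref{lem:class} gives $[T'A]=[A]$ for these sets, and the remaining clopen sets are their complements.
\end{proof}

\subsection{Proof of $(3)\Rightarrow(2)$}

In the next proof one may think of $f$ as the arrivals at a queue, $v$ as the capacity of the server, $w$ as the backlog, and $u$ as the departures.

\begin{lemma}\label{lem:queue}
Let $f,v\in C(X,\Z)$ be nonnegative, with $\int f\,d\mu<\int v\,d\mu$ for all $\mu\in M(X,T)$. Then there is a $u\in C(X,\Z)$ with $0\le u\le v$ and $u-f\in\cob(X,T)$.
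\end{lemma}

\begin{proof}
Put $s_n=\sum_{j=1}^n(f-v)\circ T^{-j}$, with $s_0=0$. For all large $n$ the function $s_n$ is negative everywhere. Otherwise $s_{n_k}(x_k)\ge0$ for some $n_k\to\infty$ and $x_k\in X$, and any weak$^*$ limit point $\mu$ of the measures $\frac1{n_k}\sum_{j=1}^{n_k}\delta_{T^{-j}x_k}$ is invariant and has $\int(f-v)\,d\mu\ge0$.

Therefore $w=\max_{n\ge0}s_n$ is a nonnegative element of $C(X,\Z)$. From $s_{n+1}\circ T=s_n+f-v$ we get $w\circ T=\max(0,\,w+f-v)$. So we may take
\[
u=f+w-w\circ T=\min(f+w,\,v).\qedhere
\]
\end{proof}

\begin{coro}\label{cor:realize}
Let $v\in C(X,\Z)$ be nonnegative, and suppose $0\le\alpha\le[v]$ in $H(X,T)$. Then $\alpha=[u]$ for some $u\in C(X,\Z)$ with $0\le u\le v$. In particular, if $0\le\alpha\le[A]$, then $\alpha$ is the class of a clopen subset of $A$.
\end{coro}

\begin{proof}
If $\alpha=[v]$, take $u=v$. Otherwise write $\alpha=[f]$ with $f\ge0$. Then $[v-f]>0$, so Lemma~\ref{lem:queue} applies.
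\end{proof}

\begin{theorem}
If $h$ satisfies condition $(3)$, then $\varphi[f]=[f\circ h]$ defines a unital exhaustive epimorphism from $H(Y,S)$ onto $H(X,T)$.
\end{theorem}

\begin{proof}
The map is well defined by Lemma~\ref{lem:three}, and it is clearly a surjective, positive, unital homomorphism. Let $\beta=[v]$ with $v\ge0$, and let $0<\alpha<\varphi(\beta)$. Corollary~\ref{cor:realize} gives $\alpha=[u]$ with $0\le u\le v\circ h$. Then $\beta'=[u\circ h^{-1}]$ satisfies $0\le\beta'\le\beta$ and $\varphi(\beta')=\alpha$. Both inequalities are strict, because $\alpha$ is neither $0$ nor $\varphi(\beta)$.
\end{proof}

\subsection{Proof of $(2)\Rightarrow(3)$}

\begin{theorem}\label{thm:23}
Let $\varphi:H(Y,S)\to H(X,T)$ be a unital exhaustive epimorphism. Then there is a homeomorphism $h:X\to Y$ with $\varphi[f]=[f\circ h]$ for all $f\in C(Y,\Z)$. In particular, condition $(3)$ holds.
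\end{theorem}

\begin{proof}
Say that clopen sets $A\subset X$ and $B\subset Y$ are \emph{matched} if $\varphi[B]=[A]$. Thus $X$ and $Y$ are matched. Any matched sets $A$ and $B$ have the following two properties.

\emph{They are both empty or both nonempty.} If $B$ is empty, then $[A]=0$ and $A$ is empty. If $B$ is nonempty, finitely many of its translates cover $Y$, so $[Y]\le m[B]$ for some $m\ge1$. Then $[X]\le m[A]$, and $A$ is nonempty.

\emph{Each clopen subset of one is matched with a clopen subset of the other.} If $B'\subset B$, apply Corollary~\ref{cor:realize} to $0\le\varphi[B']\le[A]$. If $A'\subset A$, we may assume $\emptyset\ne A'\ne A$, so that $0<[A']<\varphi[B]$. Exhaustivity gives $0<\beta'<[B]$ with $\varphi(\beta')=[A']$, and Corollary~\ref{cor:realize} for $(Y,S)$ realizes $\beta'$ by a clopen subset of $B$. In either situation the relative complements of the two subsets are matched as well.

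List the countably many clopen subsets of $X$ and of $Y$ in one sequence. Start from the partitions $\{X\}$ and $\{Y\}$, whose atoms are matched. At step $n$, use the $n$th listed set to cut the atoms of the current partition of its space, and cut their partners into matching pieces. Discard empty pieces, which occur in pairs. In the limit this gives an isomorphism between the Boolean algebras of clopen sets of $X$ and $Y$, which by additivity pairs each set with one matched to it. By Stone duality the isomorphism is induced by a homeomorphism $h:X\to Y$. So $\varphi[f]=[f\circ h]$ for indicator functions, and hence for all $f$. Taking $f\in K(Y,S)$ gives Lemma~\ref{lem:three}(b).
\end{proof}

\subsection{Proof of $(3)\Rightarrow(1)$}

We first prove the converse of Lemma~\ref{lem:class}.

\begin{lemma}[Strong Speedup Lemma]\label{lem:strong}
Let $A,B\subset X$ be clopen, with $\one_A-\one_B\in\cob(X,T)$. Then there is a homeomorphism from $A$ onto $B$ of the form $x\mapsto T^{p(x)}(x)$, with $p:A\to\Z^+$ continuous.
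\end{lemma}

\begin{proof}
Since $\one_B-\one_B\circ T$ is a coboundary, there is a $w\in C(X,\Z)$ with
\[
w(Tx)-w(x)=\one_A(x)-\one_B(Tx)\qquad(x\in X).
\]
Let $p(x)$ be the least $j\ge1$ with $w(T^jx)=w(x)$, and let $Q(x)=T^{p(x)}(x)$. On each of the finitely many clopen level sets of $w$, the map $Q$ is the first return map. So $p$ is continuous and $Q$ is a homeomorphism of $X$. It remains to check that $x\in A$ if and only if $Qx\in B$.

The walk $w(x),w(Tx),\dots,w(Qx)$ has steps in $\{-1,0,1\}$ and stops when it first returns to its initial value. If the first step is $0$, then $Qx=Tx$ and $\one_A(x)=\one_B(Qx)$. If the first step is $1$, then the last is $-1$, and these two values force $x\in A$ and $Qx\in B$. If the first step is $-1$, then the last is $1$, and so $x\notin A$ and $Qx\notin B$.
\end{proof}

\begin{lemma}[Speedup Lemma]\label{lem:speedup}
If $A,B\subset X$ are clopen and $[A]=[B]$, then there is an admissible map from $A$ onto $B$.
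\end{lemma}

\begin{proof}
The strong case is Lemma~\ref{lem:strong}. In the general case we may assume that $A$ and $B$ are nonempty. Choose $a\in A$ and $k\ge1$ with $b=T^ka\in B$. We construct clopen neighborhoods $A=A_0\supset A_1\supset\cdots$ of $a$ and $B=B_0\supset B_1\supset\cdots$ of $b$ such that, for $n\geq 1$,
\begin{equation}\label{eq:rings}
\one_{A_{n-1}\setminus A_n}-\one_{B_{n-1}\setminus B_n}\in\cob(X,T),
\end{equation}
with $\diam A_n<1/n$ for odd $n$ and $\diam B_n<1/n$ for even $n$. Note that \eqref{eq:rings} maintains the equality $[A_n]=[B_n]$.

For odd $n$, let $A_n\subset A_{n-1}$ be any clopen neighborhood of $a$ with diameter less than $1/n$. Choose a clopen neighborhood $V\subset B_{n-1}$ of $b$ that is a proper subset of $T^kA_n$. For all $\mu\in M(X,T)$ we have $\mu(V)<\mu(A_n)$, and therefore
\[
\mu(A_{n-1}\setminus A_n)<\mu(B_{n-1}\setminus V).
\]
Lemma~\ref{lem:queue} gives a clopen set $W\subset B_{n-1}\setminus V$ with $\one_W-\one_{A_{n-1}\setminus A_n}\in\cob(X,T)$. Put $B_n=B_{n-1}\setminus W$. For even $n$, exchange the roles of the two sides and replace $k$ by $-k$.

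Now map each $A_{n-1}\setminus A_n$ onto $B_{n-1}\setminus B_n$ by Lemma~\ref{lem:strong}, and map $a$ to $b$. The result is a bijection from $A$ to $B$ with positive jumps, and it is continuous away from $a$. It sends $A_n$ onto $B_n$ for all $n$, so it is continuous at $a$ too. By compactness it is a homeomorphism.
\end{proof}

The next lemma is the observation mentioned in the introduction.

\begin{lemma}[Conjugation Lemma]\label{lem:conj}
Let $S\in\Gamma$ be minimal, let $C\subset X$ be a nonempty clopen set, and let $\mathcal U$ be a neighborhood of the identity in $\Homeo(X)$. For every $R\in\Gamma$ close enough to $S$, there is a $g\in\Gamma\cap\mathcal U$ such that $gSg^{-1}=R$ on $X\setminus C$.
\end{lemma}

\begin{proof}
Let $t(x)$ be the least $j\ge0$ with $S^{-j-1}x\in C$. This function is continuous, so its level sets $E_j=t^{-1}\{j\}$ form a finite clopen partition of $X$. Moreover $t(Sx)=t(x)+1$ for $x\notin C$. Define
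\[
g(x)=R^{t(x)}S^{-t(x)}(x).
\]
As $R\to S$, the finitely many maps $R^jS^{-j}\in\Gamma$ that occur here tend to the identity. So for $R$ close enough to $S$, each of them preserves both $E_j$ and $C$. Then $g$ is a homeomorphism, $g\in\Gamma$, and $gC=C$. Also $g$ tends uniformly to the identity as $R\to S$, so we may assume $g\in\mathcal U$. For $x\notin C$,
\[
g(Sx)=R^{t(x)+1}S^{-t(x)}(x)=R(gx).
\]
Since $g$ maps $X\setminus C$ onto itself, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:31}
Let $S\in\Gamma$ be minimal and let $x_0\in X$. Then $S$ is conjugate to a homeomorphism $T'(x)=T^{p(x)}(x)$ with $p:X\to\Z^+$. In the strong case, $p$ is continuous on $X\setminus\{x_0\}$.
\end{theorem}

\begin{proof}
Choose pairwise disjoint nonempty clopen sets $C_1,C_2,\ldots\subset X\setminus\{x_0\}$, with $C_n$ inside the ball of radius $1/n$ about $x_0$. Put $C_0=X$ and $h_0=\id$. We construct $h_n\in\Gamma$ so that, writing $S_n=h_nSh_n^{-1}$, we have for all $n\ge0$:
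\begin{enumerate}
\item[(i)] $S_n$ is admissible on $X\setminus C_n$;
\item[(ii)] $S_{n+1}=S_n$ outside $C_n\cup C_{n+1}$;
\item[(iii)] $D(h_{n+1},h_n)<2^{-n}$.
\end{enumerate}
Condition (i) is vacuous for $n=0$. Suppose $h_n\in\Gamma$ satisfies (i). Then $S_n$ is minimal and belongs to $\Gamma$. Partition $C_n$ into finitely many clopen sets $A$, and for each of them use Lemma~\ref{lem:speedup} to choose an admissible map from $A$ onto $S_nA$. Let $R$ equal these maps on $C_n$ and equal $S_n$ elsewhere. By (i), $R$ is an admissible homeomorphism of $X$, so $R\in\Gamma$.

We have $d(Rx,S_nx)\le\max_A\diam(S_nA)$ for all $x$, so a fine enough partition makes $R$ as close to $S_n$ as we wish. Hence we can apply Lemma~\ref{lem:conj} to $S_n$, the set $C_{n+1}$, and $\mathcal U=\{g:D(gh_n,h_n)<2^{-n}\}$. With the resulting $g$, put $h_{n+1}=gh_n$. Then (iii) holds, and $S_{n+1}=R$ outside $C_{n+1}$. This gives (ii), as well as (i) for $n+1$.

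By (iii), the $h_n$ converge to some $h_\infty\in\Homeo(X)$, and so $S_n\to T'=h_\infty Sh_\infty^{-1}$. Each $x\ne x_0$ has a clopen neighborhood that misses $C_n$ for all $n\ge m$, for some $m$. On this neighborhood $T'=S_m$ by (ii), so $T'$ is admissible there by (i). The point $x_0$ lies in no $C_n$ with $n\ge1$, so $T'x_0=S_1x_0$ by (ii), and this is $T^kx_0$ for some $k\ge1$ by (i). Thus $T'$ has a positive jump function, which in the strong case is continuous away from $x_0$.
\end{proof}

If $h$ satisfies condition (3), then $h^{-1}Sh$ is a minimal element of $\Gamma$ by Lemma~\ref{lem:three}, and Theorem~\ref{thm:31} gives condition (1). This completes the proof of Main Theorems~\ref{main1} and~\ref{main2}.

\begin{thebibliography}{99}

\bibitem{AOW} P. Arnoux, D. S. Ornstein and B. Weiss, \emph{Cutting and stacking, interval exchanges and geometric models}, Israel J. Math. \textbf{50} (1985), 160--168.

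\bibitem{Ash} D. D. Ash, \emph{Topological speedups}, arXiv:1605.08446.

\bibitem{AO} D. D. Ash and N. S. Ormes, \emph{Topological speedups for minimal Cantor systems}, arXiv:2208.07854.

\bibitem{BDM} S. Bezuglyi, A. H. Dooley and K. Medynets, \emph{The Rokhlin lemma for homeomorphisms of a Cantor set}, Proc. Amer. Math. Soc. \textbf{133} (2005), 2957--2964.

\bibitem{GPS} T. Giordano, I. F. Putnam and C. F. Skau, \emph{Topological orbit equivalence and $C^*$-crossed products}, J. Reine Angew. Math. \textbf{469} (1995), 51--111.

\bibitem{GW} E. Glasner and B. Weiss, \emph{Weak orbit equivalence of Cantor minimal systems}, Internat. J. Math. \textbf{6} (1995), 559--579.

\bibitem{Halmos} P. R. Halmos, \emph{Lectures on Ergodic Theory}, Mathematical Society of Japan, 1956.

\bibitem{Krieger} W. Krieger, \emph{On a dimension for a class of homeomorphism groups}, Math. Ann. \textbf{252} (1980), 87--95.

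\bibitem{Lindley} D. V. Lindley, \emph{The theory of queues with a single server}, Proc. Cambridge Philos. Soc. \textbf{48} (1952), 277--289.

\bibitem{Loynes} R. M. Loynes, \emph{The stability of a queue with non-independent inter-arrival and service times}, Proc. Cambridge Philos. Soc. \textbf{58} (1962), 497--520.

\bibitem{Melleray} J. Melleray, \emph{Dynamical simplices and Fra\"iss\'e theory}, arXiv:1705.03648.

\bibitem{Meshalkin} L. D. Meshalkin, \emph{A case of isomorphism of Bernoulli schemes}, Dokl. Akad. Nauk SSSR \textbf{128} (1959), 41--44.

\bibitem{Robert} S. Robert, \emph{Strong orbit equivalence in Cantor dynamics and simple locally finite groups}, arXiv:2010.10287.

\end{thebibliography}

\end{document}
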